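\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\bn{\mathfrak{b}_n}
\def\Lap{\mathcal{L}}
\def\Gr{\mathcal{G}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}

\begin{document}

\title[Optimal strips and domains of Borel summability]{Optimal strips and domains for the Borel summability of formal solutions of higher-order linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n^{\text{th}}$-order linear differential equations with a large parameter whose characteristic roots are the $n^{\text{th}}$ roots of unity. Nemes proved that their formal solutions are Borel summable at the vertex of any sector of a certain shape that stays at distance $d$ from the singularities of the potentials. We show that the Borel transforms are analytic in a strip of half-width $2\sin(\pi/n)d$, the value that he predicted, and that this value is best possible. We then replace the sector by a weaker condition on planar trees, which needs only bounded analytic potentials. Finally, we prove that for every closed set in the plane the tree condition is also necessary. When it fails, summability fails for generic potentials, and even for some rational ones.
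\end{abstract}
\maketitle

\section{Introduction and main results}\label{section1}

The subject of this paper is the linear differential equation of order $n\ge2$
\begin{equation}\label{ode}
\bigg(-\frac{\d^n}{\d\xi^n}+\sum_{k=0}^{n-2}u^{n-k}\psi_k(u,\xi)\frac{\d^k}{\d\xi^k}\bigg)W(u,\xi)=0,\qquad \psi_k(u,\xi)\sim\delta_{0,k}+\sum_{m=1}^\infty\frac{\psi_{k,m}(\xi)}{u^m},
\end{equation}
in which $u$ is a large parameter. A Liouville transformation produces this form from any equation $w^{(n)}=\sum_{k\le n-2}u^{n-k}f_k(u,z)w^{(k)}$ in which only $f_0$ has a non-zero leading term; see \cite[\S1]{Nemes2025}. The variable $\xi$ ranges over an unbranched Riemann domain $\Delta$ over $\CC$, for instance a plane domain. We write $D(\xi,r)$ for the open disc with centre $\xi$ and radius $r$, and $\delta(\xi)$ for the distance from $\xi$ to the boundary of $\Delta$. For $0\le a,b\le n-1$, $a\ne b$, put
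\[
\lambda_a=\e^{2\pi\im a/n},\qquad v_{ab}=\frac1{\lambda_a-\lambda_b},\qquad \bn=\min_{a\ne b}|\lambda_a-\lambda_b|=2\sin\frac\pi n .
\]
Throughout, we fix $0\le j\le n-1$. Equation \eqref{ode} has a formal solution
\begin{equation}\label{formal}
\widehat W_j(u,\xi)=\exp\big(\lambda_ju\xi+X_j(\xi)\big)\bigg(1+\sum_{m=1}^\infty\frac{\mathsf A_{j,m}(\xi)}{u^m}\bigg),\qquad X_j'=\frac1n\sum_{k=0}^{n-2}\lambda_j^{k+1}\psi_{k,1},
\end{equation}
which is unique up to a factor independent of $\xi$. We ask at which points it is Borel summable, and how far its Borel transform can be continued.

For $n=2$, summability theorems were proved by Dunster, Lutz and Sch\"afke \cite{Dunster1993}, Nemes \cite{Nemes2021} and Nikolaev \cite{Nikolaev2023,Nikolaev2024}, among others. For general $n$, Nemes \cite[Theorem 1.1]{Nemes2025} proved summability for decaying potentials on the domains $\Gamma_j(d)$ recalled below. He continued the Borel transforms to a strip of half-width $\mathfrak a_nd$, where $\mathfrak a_n$ is the positive root of $(1+\mathfrak a_n)^n=1+2n\mathfrak a_n$. In the second remark after that theorem he predicted the radius of convergence $\bn d$. The two constants agree only for $n=2$. For example, $\mathfrak a_3=0.791\ldots$ and $\mathfrak b_3=1.732\ldots$, and $\bn/\mathfrak a_n\to5.0008\ldots$ as $n\to\infty$. Nikolaev \cite{Nikolaev2026} has proved summability for non-linear systems with bounded coefficients on domains that are invariant under all the characteristic flows. For \eqref{ode} this invariance is the geometric condition of \cite{Nemes2025}, and the width of the strip is left unspecified. Neither paper treats the necessity of its geometric condition.

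We now fix the assumptions and notation. Let $J_T=[0,T]$ for $0\le T<\infty$, and $J_\infty=\RR_+=[0,\infty)$. Put
\[
U_T(r)=\{t:\dist(t,J_T)<r\},\qquad U(r)=U_\infty(r),\qquad \Lap f(u)=\int_0^{+\infty}\e^{-ut}f(t)\,\d t .
\]

\begin{condition}\label{condB}
There are constants $R,c_0>0$ and $\sigma'\ge0$, and functions $\Psi_k$ analytic in $U(R)\times\Delta$, such that $|\Psi_k(t,\xi)|\le c_0\e^{\sigma'\Re t}$, and $\psi_k=\delta_{0,k}+\Lap\Psi_k$ for $\Re u>\sigma'$.
\end{condition}

\begin{condition}\label{condD}
Condition \ref{condB} holds, and $|\Psi_k(t,\xi)|\le c_0\e^{\sigma'\Re t}/(1+|\xi|^{1+\rho})$ for some $\rho>0$.
\end{condition}

Condition \ref{condD} is the hypothesis of \cite{Nemes2025}. As in that paper, $\Gamma_j(d)$ denotes any subdomain of $\Delta$ on which $\delta\ge d$ and which contains, with each point $\xi$, the $n-1$ rays $\xi+\RR_+v_{\ell j}$, $\ell\ne j$. It then contains the sector $\xi+\mathcal C_j$, where $\mathcal C_j$ is the closed convex cone spanned by the $v_{\ell j}$. This sector has opening $\frac{n-2}n\pi$ and bisector $\mathscr P_j(\xi)=\xi-\RR_+\bar\lambda_j$. Under Condition \ref{condD}, we normalise \eqref{formal} on $\Gamma_j(d)$ by requiring $X_j$ and the $\mathsf A_{j,m}$ to tend to zero along $\mathscr P_j(\xi)$. We write $x_j(\xi)=\Re(-\lambda_j\xi)$.

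Our first result gives the optimal strip.

\begin{theorem}\label{thm1}
Assume Condition \ref{condD}, and let $0<r\le\bn d$ and $r<R$. Then
\[
F_j(t,\xi)=\sum_{m=0}^\infty\frac{\mathsf A_{j,m+1}(\xi)}{m!}t^m
\]
extends analytically to $U(r)\times\Gamma_j(d)$, and $W_j=\exp(\lambda_ju\xi+X_j)(1+\Lap F_j)$ solves \eqref{ode} for $\Re u>\sigma'$. For each $\sigma>\sigma'$ there is a constant $C$ such that
\begin{equation}\label{Fbound}
|F_j(t,\xi)|\le\frac{C\e^{\sigma\Re t}}{\max(1,x_j(\xi))^\rho},\qquad
\bigg|\Lap F_j(u,\xi)-\sum_{m=1}^{N-1}\frac{\mathsf A_{j,m}(\xi)}{u^m}\bigg|\le\frac{C}{\max(1,x_j(\xi))^\rho}\frac{N!}{(r|u|)^N}
\end{equation}
for $t\in U(r)$, $\xi\in\Gamma_j(d)$, $\Re u\ge\sigma$ and $N\ge1$.

The constant $\bn$ is best possible. Given $b>\bn$ and $d>0$, there are an equation satisfying Condition \ref{condD} for every $R$, and a domain $\Gamma_j(d)$, such that $F_j$ is not analytic in $D(0,bd)\times\Gamma_j(d)$.
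\end{theorem}

Outside $\Gamma_j(d)$, or without decay, there may be no normalisation at infinity. We therefore use the logarithmic derivative and its Borel transform,
\[
\widehat S_j=\frac{\partial_\xi\widehat W_j}{u\widehat W_j}=\lambda_j+\sum_{m=1}^\infty\frac{\mathsf S_{j,m}(\xi)}{u^m},\qquad H_j(t,\xi)=\sum_{m=0}^\infty\frac{\mathsf S_{j,m+1}(\xi)}{m!}t^m .
\]
We say that $H_j$ \emph{continues along $J_T$ at $\xi_0$} if it extends analytically to a neighbourhood of $J_T\times\{\xi_0\}$. We call $\widehat W_j$ \emph{Borel summable at $\xi_0$} if $H_j$ is analytic and $O(\e^{\sigma\Re t})$ in some set $U(r)\times D(\xi_0,\varepsilon)$, for some $\sigma$. Both properties of a Borel transform are preserved when formal series are differentiated, integrated, multiplied, inverted or exponentiated. Hence they hold for $H_j$ if and only if they hold for the series in \eqref{formal} with some normalisation.

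The optimal domains are described by trees. For $a\neq b$, an \emph{$(a,b)$-tree rooted at $\xi$} is a finite object defined recursively. It begins with an edge of type $(a,b)$, which is a segment from $\xi$ to $\zeta=\xi+sv_{ab}$ with a parameter $s\ge0$. Then one of two things happens:
\begin{enumerate}[(i)]
\item the tree ends, and $\zeta$ is called a \emph{leaf} of type $(a,b)$; or
\item for some $c\notin\{a,b\}$, an $(a,c)$-tree and a $(c,b)$-tree, both rooted at $\zeta$, are attached.
\end{enumerate}
The \emph{mass} of a tree is the sum of the parameters of its edges. A \emph{$j$-tree} is an $(\ell,j)$-tree for some $\ell\ne j$. For $d>0$ and $0<T\le\infty$, let $\Gamma_j^*(d,T)$ be the set of $\xi\in\Delta$ such that every $j$-tree in $\Delta$ rooted at $\xi$, of mass at most $T$, has at least one leaf $\zeta$ with $\delta(\zeta)\ge d$.

\begin{theorem}\label{thm2}
Assume Condition \ref{condB}, and let $0<T\le\infty$ and $0<r<\min(R,\bn d)$. There are positive constants $\varepsilon$, $\sigma$ and $C$ such that, for every $\xi_0\in\Gamma_j^*(d,T)$, the function $H_j$ is analytic in $U_T(r)\times D(\xi_0,\varepsilon)$ and satisfies $|H_j|\le C\e^{\sigma\Re t}$ there. In particular, $\widehat W_j$ is Borel summable at every $\xi_0\in\Gamma_j^*(d,\infty)$. Its sum $\exp\big(u\int_{\xi_0}^\xi(\lambda_j+\Lap H_j)\,\d\zeta\big)$ solves \eqref{ode} for $\Re u>\sigma$.
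\end{theorem}

Our main result is that the condition on trees cannot be weakened for any closed set in the plane.

\begin{theorem}\label{thm3}
Let $K\subseteq\CC$ be closed, $\xi_0\in K$ and $0<T\le\infty$. Write $K_d=\{\xi:\dist(\xi,K)<d\}$. The following statements are equivalent.
\begin{enumerate}[(a)]\itemsep0.3em
\item Every $j$-tree in $\CC$ rooted at $\xi_0$, of mass at most $T$, has a leaf in $K$.
\item For every equation satisfying Condition \ref{condB} on some $K_d$, the function $H_j$ continues along $J_T$ at $\xi_0$, and if $T=\infty$ then $\widehat W_j$ is Borel summable at $\xi_0$.
\item The function $H_j$ continues along $J_T$ at $\xi_0$ whenever
\begin{equation}\label{simple}
\psi_k(u,\xi)=\delta_{0,k}+q_k(\xi)/u\qquad(0\le k\le n-2)
\end{equation}
and the $q_k$ are rational, are $O(\xi^{-2})$ at infinity, and have no poles in $K$.
\end{enumerate}
Moreover, let $\mathscr X_d$ be the Banach space of tuples $q=(q_k)$ analytic in $K_d$, with norm $\max_k\sup(1+|\xi|^2)|q_k(\xi)|$. If \textup{(a)} fails and $d$ is small enough, then $H_j$ continues along $J_T$ at $\xi_0$ only for a meagre set of $q\in\mathscr X_d$.
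\end{theorem}

\noindent\emph{Remarks.}
\begin{enumerate}[(i)]\itemsep0.4em
\item In \cite{Nemes2025} it is assumed that $R>\mathfrak a_nd$. Thus $r=\mathfrak a_nd$ is allowed in Theorem \ref{thm1}, and so are larger values if $n\ge3$. The bounds \eqref{Fbound} hold up to the edge of the strip, and $N!$ replaces the factor $(N+n+L)!$ of \cite[Proposition 3.1]{Nemes2025}.

\item We have $\Gamma_j(d)\subseteq\Gamma_j^*(d,\infty)$, because the branch of a $j$-tree that always follows the edge of type $(c,j)$ cannot leave $\Gamma_j(d)$. For $n\ge3$ the new set can be much larger; see Section \ref{applications}.

\item In Theorem \ref{thm2} one cannot in general take $\sigma$ close to $\sigma'$. If $\psi_0=1-c_0/u$ and the other $\psi_k$ vanish, then $\sigma'=0$ while $\widehat S_j=\lambda_j(1-c_0/u)^{1/n}$.

\item The substitution $(u,\xi,t)\mapsto(\e^{\im\theta}u,\e^{-\im\theta}\xi,\e^{-\im\theta}t)$ preserves the class \eqref{simple}. Theorem \ref{thm3} therefore applies to every ray in the $t$-plane. It identifies the largest star-shaped set on which all the Borel transforms in (c) are regular.

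\item The branching rule for trees is the rule by which new Stokes curves arise at crossings, due to Berk, Nevins and Roberts \cite{Berk1982}; see also \cite{Aoki1994}. Such trees, with leaves at turning points, underlie the spectral networks of Gaiotto, Moore and Neitzke \cite{Gaiotto2013}. Here the leaves range over an arbitrary set, and the potentials may have natural boundaries. The main obstacle to a converse is that different trees can produce singularities at the same point, and these might cancel. We show that they all contribute with the same sign.
\end{enumerate}

The paper is organised as follows. Section \ref{borel} transfers \eqref{ode} to the Borel plane and proves a local continuation result with the constant $\bn$. Section \ref{sector} proves the first part of Theorem \ref{thm1}. In Section \ref{gauge} we construct a non-analytic gauge transformation and deduce Theorem \ref{thm2}. Section \ref{converse} uses the same transformation to prove Theorem \ref{thm3} and the optimality of $\bn$. Two applications are given in Section \ref{applications}, and Section \ref{discussion} contains a short discussion.

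\section{The equation in the Borel plane}\label{borel}

In this section we show that a solution of the Borel-transformed equation for real $t$ extends automatically to a strip of the optimal width. Integration along characteristics in the Borel plane is a standard device; compare \cite{Dunster1993,Nemes2021,Nikolaev2023}. The letter $C$ denotes constants that may change from line to line, and $(f*g)(t)=\int_0^tf(t-s)g(s)\,\d s$, with integration along the segment.

Define $y=(y_0,\ldots,y_{n-1})$ by $u^{-k}\partial_\xi^kW=\e^{\lambda_ju\xi}\sum_a\lambda_a^ky_a$ for $0\le k\le n-1$. Inverting this discrete Fourier transform turns \eqref{ode} into
\begin{equation}\label{system}
y'=u(\Lambda-\lambda_j)y+My,\qquad \Lambda=\operatorname{diag}(\lambda_a),\qquad M_{ab}=\frac{\lambda_a}n\sum_{k=0}^{n-2}u(\psi_k-\delta_{0,k})\lambda_b^k .
\end{equation}
Since $u\Lap\Psi_k=\Psi_k(0,\xi)+\Lap\partial_t\Psi_k$, we have $M=M^0+\Lap M^1$. For $r<R$, Condition \ref{condB} and Cauchy's inequality give
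\begin{equation}\label{Mbound}
|M^0(\xi)|\le c_1,\qquad|M^1(t,\xi)|\le c_1\e^{\sigma'\Re t}\qquad(t\in U(r)).
\end{equation}
Under Condition \ref{condD}, both bounds hold with the extra factor $1/(1+|\xi|^{1+\rho})$.

The formal solution $\widehat y$ corresponding to \eqref{formal} has leading term $y^0=\e^{X_j}\mathbf e_j$, where $\mathbf e_j$ is the $j^{\text{th}}$ unit vector and $X_j'=M^0_{jj}$. The ratio $p=\widehat y/\widehat y_j$ satisfies
\begin{equation}\label{riccati}
p'=u(\Lambda-\lambda_j)p+Mp-(Mp)_jp,\qquad p_j=1 .
\end{equation}
This determines the coefficients of $p$ recursively as polynomials in the coefficients of $M$ and their derivatives. The same is then true of $\widehat S_j=\sum_a\lambda_ap_a/\sum_ap_a$.

Substituting $y=y^0+\Lap\phi$ in \eqref{system}, we obtain the system
\begin{equation}\label{borelsys}
\begin{gathered}
\partial_t\phi_\ell=v_{\ell j}(\partial_\xi\phi_\ell-G_\ell),\qquad\phi_\ell(0,\xi)=-v_{\ell j}(M^0y^0)_\ell\qquad(\ell\ne j),\\
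\partial_\xi\phi_j=G_j,\qquad\text{where}\quad G=M^1y^0+M^0\phi+M^1*\phi .
\end{gathered}
\end{equation}
Its solutions in power series of $t$ are exactly the Borel transforms of the formal solutions with leading term $y^0$. If $f=\e^{-X_j}\sum_a\phi_a$ and $g=\e^{-X_j}\sum_a(\lambda_a-\lambda_j)\phi_a$, then
\begin{equation}\label{Hseries}
H_j=g-g*f+g*f*f-\cdots .
\end{equation}

Here and in Section \ref{gauge}, the entries of $M$ may take values in any finite-dimensional commutative Banach algebra with unit. The proofs are the same, and we use this freedom in Section \ref{converse}.

\begin{proposition}\label{local}
Let $M^0$ and $M^1$ be analytic and satisfy \eqref{Mbound} for $\xi\in D=D(\xi_0,d)$. Normalise $\widehat y$ by $\widehat y_j(u,\xi_0)=1$, and put
\[
\mathcal B_T=\big\{(t,\xi):\dist(t,J_T)<r,\ |\xi-\xi_0|+\dist(t,J_T)/\bn<d\big\}.
\]
\begin{enumerate}[(i)]
\item The Borel transform of $\widehat y$, and $H_j$, are analytic and bounded in $\mathcal B_0$.
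\item Let $0<T\le\infty$. Suppose that \eqref{borelsys} has a continuous solution $\phi$ on $J_T\times D$, analytic in $\xi$, with $\phi_\ell\in C^1$ for $\ell\ne j$. Suppose also that $\phi_j(t,\xi_0)=0$ and $|\phi|\le c_2\e^{\sigma t}$ for some $\sigma>\sigma'$. Then the Borel transform of $\widehat y$ extends analytically to $\mathcal B_T$ and equals $\phi$ on $J_T\times D$. The function $H_j$ also extends to $\mathcal B_T$, and both are bounded there by $C\e^{\sigma''\Re t}$.
\end{enumerate}
The bounds and $\sigma''$ depend only on $n,d,r,c_1,\sigma'$ and, in \textup{(ii)}, on $c_2$ and $\sigma$.
\end{proposition}

\begin{proof}
Let $t_0\in J_T$, and put $\varphi(\tau,\xi)=\phi(t_0+\tau,\xi)$. Integration of \eqref{borelsys} gives
\begin{equation}\label{localint}
\begin{aligned}
\varphi_\ell(\tau,\xi)&=\phi_\ell(t_0,\xi+\tau v_{\ell j})-v_{\ell j}\int_0^\tau\widetilde G_\ell(\tau-s,\xi+sv_{\ell j})\,\d s\qquad(\ell\ne j),\\
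\varphi_j(\tau,\xi)&=\int_{\xi_0}^\xi\widetilde G_j(\tau,\zeta)\,\d\zeta
\end{aligned}
\end{equation}
for those $(\tau,\xi)\in\mathcal B_0$ with $t_0+\tau\in J_T$. Here
\[
\widetilde G=M^1(t_0+\tau,\xi)y^0+\int_0^{t_0}M^1(t_0+\tau-s,\xi)\phi(s,\xi)\,\d s+M^0\varphi+M^1*\varphi .
\]
Regard \eqref{localint} as an equation for $\varphi$. The terms that do not contain $\varphi$ are analytic in the whole of $\mathcal B_0$ and are bounded by $C\e^{\sigma t_0}$. All paths of integration remain in $\mathcal B_0$, because $|v_{\ell j}|\le1/\bn$.

Let $w(\tau,\xi)=|\xi-\xi_0|+2|\tau|/\bn$. For $s\in[0,\tau]$ and $\zeta\in[\xi_0,\xi]$,
\[
w(\tau-s,\xi+sv_{\ell j})\le w(\tau,\xi)-|s|/\bn,\qquad w(\tau,\zeta)=w(\tau,\xi)-|\xi-\zeta|,\qquad w(s,\xi)\le w(\tau,\xi).
\]
Hence the linear operator in \eqref{localint} has norm $O(1/L)$ with respect to $\sup|\varphi|\e^{-Lw}$. Taking $L$ large, we obtain a unique bounded analytic solution in $\mathcal B_0$, and it is bounded by $C\e^{\sigma t_0}$. When $t_0=0$, only the initial values in \eqref{borelsys} are needed. The solution then satisfies \eqref{borelsys} and is the Borel transform of $\widehat y$.

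The same contraction estimate holds for bounded continuous functions on the part of $\mathcal B_0$ where $t_0+\tau\in J_T$. So the analytic solution agrees with $\phi$ there. By the identity theorem, the solutions for different $t_0$ fit together into an analytic function on $\mathcal B_T$, bounded by $C\e^{\sigma\Re t}$.

Finally, the sections of $\mathcal B_T$ with $\xi$ fixed are convex and contain $0$. The term of \eqref{Hseries} with $k$ factors $f$ is therefore analytic in $\mathcal B_T$ and bounded by $C^{k+1}\e^{\sigma\Re t}|t|^k/k!$. As $|t|\le\Re t+2r$ in $U(r)$, the assertions about $H_j$ follow.
\end{proof}

\section{Constructing the Borel transforms on the domains $\Gamma_j(d)$}\label{sector}

In this section we prove Theorem \ref{thm1}, apart from the optimality of $\bn$. We solve \eqref{borelsys} directly for complex $t$.

Fix $\xi_0\in\Gamma_j(d)$ and $\sigma>\sigma'$. No constant below depends on $\xi_0$. The convex set $\xi_0+\mathcal C_j+D(0,d)$ lifts to $\Delta$, so we may work in the plane. Write $\langle t\rangle=\dist(t,\RR_+)$, and let
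\[
\mathcal D=\big\{(t,\xi):\langle t\rangle<r,\ \dist(\xi,\xi_0+\mathcal C_j)+\langle t\rangle/\bn<d\big\}.
\]
This open set contains $U(r)\times(\xi_0+\mathcal C_j)$. Take $X_j(\xi)=-\int_{\mathscr P_j(\xi)}M^0_{jj}\,\d\zeta$, which is bounded. With $G$ as in \eqref{borelsys}, consider the equations
\begin{equation}\label{globalint}
\begin{aligned}
\phi_\ell(t,\xi)&=-v_{\ell j}(M^0y^0)_\ell(\xi+tv_{\ell j})-v_{\ell j}\int_0^tG_\ell(t-s,\xi+sv_{\ell j})\,\d s\qquad(\ell\ne j),\\
\phi_j(t,\xi)&=-\int_{\mathscr P_j(\xi)}G_j(t,\zeta)\,\d\zeta .
\end{aligned}
\end{equation}

Write $t=t_0+\tau$ with $t_0\ge0$ and $|\tau|=\langle t\rangle$, and let $s=\alpha t$ with $0\le\alpha\le1$. Then $\langle t-s\rangle=(1-\alpha)\langle t\rangle$, and $sv_{\ell j}$ lies within $\alpha\langle t\rangle/\bn$ of $\mathcal C_j$. Thus all the paths in \eqref{globalint}, including those in the convolution, remain in $\mathcal D$. Now put
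\[
z(t,\xi)=x_j(\xi)-\Big(\frac1{\bn}+\frac12\Big)\langle t\rangle,\qquad g(z)=\frac1{1+|z|^{1+\rho}},\qquad I(z)=\int_z^{+\infty}g(z')\,\d z' .
\]
Since $x_j(v_{\ell j})=\Re\big(1/(1-\lambda_\ell/\lambda_j)\big)=\frac12$, we have
\[
\frac{\d}{\d\alpha}z\big((1-\alpha)t,\xi+\alpha tv_{\ell j}\big)\ge\frac{t_0}2-\frac{|\tau|}{\bn}+\Big(\frac1{\bn}+\frac12\Big)|\tau|\ge\frac{|t|}2 .
\]
So $z$ increases along each path in \eqref{globalint}, with $|\d s|\le2\,\d z$ on the first kind and $|\d\zeta|=\d z$ on the second. Also $1/(1+|\xi|^{1+\rho})\le Cg(z)$, because $z-x_j(\xi)$ is bounded.

We use the norm $\|\phi\|=\sup_{\mathcal D}|\phi|\exp(-\sigma\Re t-LI(z))$ on analytic functions. For $s\in[0,t]$ we have $z(s,\xi)\ge z(t,\xi)$ and $\Re s\ge|s|-2r$. The second inequality shows that $\int_0^t\e^{-(\sigma-\sigma')\Re s}|\d s|$ is bounded. Hence
\begin{equation}\label{Gest}
|M^0\phi+M^1*\phi|\le Cg(z)\e^{\sigma\Re t+LI(z)}\|\phi\|,
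\end{equation}
with $C$ independent of $L$. Since $\Re(t-s)\le\Re t+r$ and $\int_z^\infty g\,\e^{LI}\le\e^{LI(z)}/L$, the linear operator in \eqref{globalint} has norm $O(1/L)$. We fix $L$ so that this norm is at most $\frac12$. The terms without $\phi$ are bounded by
\[
C\e^{\sigma\Re t}\Big(I(z)+\sup_{z'\ge z}g(z')\Big)\le\frac{C\e^{\sigma\Re t}}{\max(1,x_j(\xi))^\rho}.
\]
Thus \eqref{globalint} has a unique solution of finite norm. Inserting \eqref{Gest} into \eqref{globalint} once more, and using that $\e^{LI}$ is bounded, we see that $\phi$ obeys a bound of the form just displayed.

Differentiation of \eqref{globalint} gives \eqref{borelsys}. Hence $\e^{-X_j}\sum_a\phi_a$ is the Borel transform of a series of the form \eqref{formal}. By Cauchy's inequality the coefficients of that series tend to zero along $\mathscr P_j(\xi)$, so this function is $F_j$. As $\xi_0$ is arbitrary, $F_j$ is analytic in $U(r)\times\Gamma_j(d)$ and satisfies the first bound in \eqref{Fbound}. By uniqueness, $\phi$ does not depend on $\sigma$. So $y^0+\Lap\phi$ solves \eqref{system} for $\Re u>\sigma'$, and $W_j$ solves \eqref{ode}.

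Finally, integration by parts shows that the remainder in \eqref{Fbound} equals
\[
u^{-N}\big(\partial_t^{N-1}F_j(0,\xi)+\Lap\partial_t^NF_j(u,\xi)\big).
\]
The second bound follows from the first, applied with $(\sigma+\sigma')/2$ in place of $\sigma$, and from Cauchy's inequality on discs of radius $r$. \qed

\section{A gauge transformation governed by trees}\label{gauge}

In this section we prove Theorem \ref{thm2}. We transform \eqref{system} by a matrix that need not be analytic in $\xi$. It is chosen so that the $(a,b)$ entry of the new connection form vanishes in the direction $v_{ab}$. The flatness equation then transports the off-diagonal entries along trees. The idea of obtaining sums over trees from a flatness equation, by integrating in a direction adapted to each component, appears in the work of Chan, Leung and Ma on scattering diagrams \cite{Chan2022}.

For a function on $\Delta$, let $|f|_2=\sum_{|\beta|\le2}\sup|\partial^\beta f|/\beta!$, with derivatives taken in $\Re\xi$ and $\Im\xi$. Let $\mathscr A_\sigma$ consist of the functions $f=f^0(\xi)+\Lap f^1(u,\xi)$ such that these derivatives of $f^0$ and $f^1$ are continuous on $\Delta$ and on $\RR_+\times\Delta$, respectively, and
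\[
\|f\|=|f^0|_2+\int_0^{+\infty}\e^{-\sigma t}|f^1(t,\cdot)|_2\,\d t+\frac1\sigma\sup_{t\ge0}\e^{-\sigma t}|f^1(t,\cdot)|_2<\infty .
\]
We have $(fg)^1=f^0g^1+f^1g^0+f^1*g^1$, and $\mathscr A_\sigma$ is a Banach algebra. The norm of a given function decreases as $\sigma$ grows, and $\|u^{-1}\|=2/\sigma$. We write $\partial=\partial/\partial\xi$ and $\bar\partial=\partial/\partial\bar\xi$, and put
\[
s_{ab}=\sin\frac{\pi(a-b)}n,\qquad\gamma_{ab}=\e^{\pi\im(a+b)/n},\qquad\text{so that}\quad\lambda_a-\lambda_b=2\im s_{ab}\gamma_{ab}.
\]

\begin{proposition}\label{gaugeprop}
Let $\chi:\Delta\to[0,1]$ be smooth, with bounded derivatives of each order, and let $\delta$ have a positive lower bound on its support. Let $M$ be a matrix, not necessarily analytic, such that the entries of $\chi M$ and their first derivatives lie in some $\mathscr A_{\sigma_0}$. Let $O\subseteq\Delta$ be a closed set outside which $\chi=1$ and $\bar\partial M=0$. For large $\sigma$ there are matrices $Q$ and $\omega$ over $\mathscr A_\sigma$, with zero diagonals and with $\omega^0=0$, that have the following properties.
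\begin{enumerate}[(i)]
\item Put $P=\mathbf 1+u^{-1}Q$ and $p=P\mathbf e_j$. Then, outside $O$,
\begin{equation}\label{peq}
\begin{aligned}
\partial p&=u(\Lambda-\lambda_j)p+Mp-(Mp)_jp+\sum_{\ell\ne j}\gamma_{\ell j}\omega_{\ell j}(P\mathbf e_\ell-P_{j\ell}p),\\
\bar\partial p&=\sum_{\ell\ne j}\bar\gamma_{\ell j}\omega_{\ell j}(P\mathbf e_\ell-P_{j\ell}p).
\end{aligned}
\end{equation}
\item If $\omega^1_{ab}(t,\xi)\ne0$, then some $(a,b)$-tree in $\Delta$ rooted at $\xi$, of mass at most $t$, has all its leaves in $O$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: notation.} On the set $\{\chi>0\}$ put $\vartheta=\d\xi/\chi$. Then
\[
\d f=\chi\,\partial f\,\vartheta+\chi\,\bar\partial f\,\bar\vartheta,\qquad\d\vartheta=\bar\partial\chi\;\vartheta\wedge\bar\vartheta .
\]
We identify differential forms with their coefficients with respect to $\vartheta$, $\bar\vartheta$ and $\vartheta\wedge\bar\vartheta$. The coefficients that occur below are defined on all of $\Delta$. For example, $A=M\,\d\xi=\chi M\vartheta$ satisfies $A\wedge A=0$ and $\d A=-\chi^2\bar\partial M\,\vartheta\wedge\bar\vartheta$, and the coefficients of $A$ and $\d A$ lie in $\mathscr A_{\sigma_0}$.

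For $a\ne b$, introduce the real vector field and the forms
\[
V_{ab}=\chi(v_{ab}\partial+\bar v_{ab}\bar\partial),\qquad\nu_{ab}=-\gamma_{ab}\vartheta-\bar\gamma_{ab}\bar\vartheta,\qquad\mu_{ab}=2\im s_{ab}\,\vartheta\wedge\bar\vartheta .
\]
A $1$-form annihilates $V_{ab}$ if and only if it is a multiple of $\nu_{ab}$. Direct computation gives
\begin{gather}
\d(f\nu_{ab})-u(\lambda_a-\lambda_b)\vartheta\wedge f\nu_{ab}=(uf-V_{ab}f)\mu_{ab}+f\,\d\nu_{ab},\label{id1}\\
\nu_{ac}\wedge\nu_{cb}=(\gamma_{ac}\bar\gamma_{cb}-\bar\gamma_{ac}\gamma_{cb})\,\vartheta\wedge\bar\vartheta=\mu_{ab}.\label{id2}
\end{gather}
The coefficient of $\mu_{ab}$ in \eqref{id2} is $+1$ for all distinct $a,b,c$. This will prevent cancellation in Section \ref{converse}.

The flow $\Phi^s_{ab}$ of $V_{ab}$ exists for all time, and for $s\ge0$ we have $\Phi_{ab}^s(\xi)=\xi+s'v_{ab}$ with $0\le s'\le s$. Gronwall's inequality gives $|f\circ\Phi^s_{ab}|_2\le C\e^{Cs}|f|_2$. The inverse of $u-V_{ab}$ on bounded functions is
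\[
\Gr_{ab}f=\int_0^{+\infty}\e^{-us}f\circ\Phi^s_{ab}\,\d s .
\]
We have $(\Gr_{ab}f)^0=0$ and
\begin{equation}\label{green}
(\Gr_{ab}f)^1(t,\xi)=f^0(\Phi^t_{ab}\xi)+\int_0^tf^1(t-s,\Phi^s_{ab}\xi)\,\d s .
\end{equation}
It follows that $\Gr_{ab}$ has norm $O(1/\sigma)$ on $\mathscr A_\sigma$.

\emph{Step 2: a fixed point.} Given $Q$ and $\omega$, put $P=\mathbf 1+u^{-1}Q$. Define matrices of forms $\Omega$ and $Z$ by
\[
\Omega_{ab}=\omega_{ab}\nu_{ab}\ \ (a\neq b),\qquad\Omega_{aa}=(AP)_{aa}-\sum_{c\ne a}P_{ac}\Omega_{ca},\qquad Z=P^{-1}\big(\d A\,P+[\Lambda,Q]\,\d\vartheta\big).
\]
For $a\ne b$, define $h_{ab}$ and $k_{ab}$ by
\[
h_{ab}\mu_{ab}=(\Omega_{aa}-\Omega_{bb})\wedge\nu_{ab}-\d\nu_{ab},\qquad k_{ab}\mu_{ab}=Z_{ab}.
\]
Let $Q^{(0)}_{ab}=-u\Gr_{ab}[A_{ab}(V_{ab})]$. Since $u\Gr_{ab}f=f+\Gr_{ab}V_{ab}f$, the norm of $Q^{(0)}$ stays bounded as $\sigma\to\infty$. We solve
\begin{align}
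Q_{ab}&=Q^{(0)}_{ab}+\Gr_{ab}\big[(Q\Omega-AQ)_{ab}(V_{ab})\big],\label{fix1}\\
\omega_{ab}&=\Gr_{ab}\Big[\sum_{c\ne a,b}\omega_{ac}\omega_{cb}+h_{ab}\omega_{ab}+k_{ab}\Big].\label{fix2}
\end{align}
On the closed unit ball centred at $(Q^{(0)},0)$ we have $\|P-\mathbf 1\|=O(1/\sigma)$. So for large $\sigma$ the expressions in square brackets are bounded and Lipschitz there, uniformly in $\sigma$. The right-hand sides therefore define a contraction of this ball when $\sigma$ is large. Let $(Q,\omega)$ be its fixed point.

Property (ii) says that $\omega^1_{ab}$ vanishes on a certain fixed set. It therefore suffices to check that (ii) is preserved by the iteration, which we start at $(Q^{(0)},0)$. In \eqref{fix2}, the product $\omega_{ac}\omega_{cb}$ joins two trees at their common root and adds their masses. Multiplication by $h_{ab}$ cannot move the support to smaller $t$. The term $k_{ab}$ vanishes outside $O$, and every point of $O$ is a tree of mass zero with its leaf in $O$. By \eqref{green}, $\Gr_{ab}$ lengthens the first edge of a tree, and adds at most as much to its mass as it adds to $t$. This proves (ii).

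\emph{Step 3: the gauge equation.} Fix a real $u\ge\sigma$. On matrix-valued forms let $\nabla\beta=\d\beta-u\,\vartheta\wedge(\Lambda\beta-\beta\Lambda)$. This operator satisfies the graded Leibniz rule, and $\nabla\nabla P=-[\Lambda,Q]\,\d\vartheta$ and $\nabla A=\d A$. Put
\[
E=\nabla P-AP+P\Omega,\qquad N=\nabla\Omega-\Omega\wedge\Omega-Z .
\]
Applying $\nabla$ to $E$ and substituting $\nabla P=E+AP-P\Omega$, we find
\begin{equation}\label{bianchi}
\nabla E=A\wedge E+E\wedge\Omega+PN .
\end{equation}
The diagonal of $E$ vanishes by the definition of $\Omega_{aa}$. Equation \eqref{fix1}, divided by $u$, says that $(u-V_{ab})P_{ab}=(P\Omega-AP)_{ab}(V_{ab})$, that is, $E_{ab}(V_{ab})=0$. Thus $E_{ab}=e_{ab}\nu_{ab}$ with bounded functions $e_{ab}$. By \eqref{id1} and \eqref{id2}, equation \eqref{fix2} says that $N$ is diagonal.

Let $e_*=\max_{a\neq b}\sup|e_{ab}|$, the supremum being taken over the flow-invariant set $\{\chi>0\}$. The coefficients of $A$, $P$ and $\Omega$ are bounded uniformly in $u$. Since $(\nabla E)_{aa}=0$ and $(PN)_{aa}=N_{aa}$, the diagonal of \eqref{bianchi} gives $|N|\le Ce_*$. The other entries, together with \eqref{id1}, then give $|(u-V_{ab})e_{ab}|\le Ce_*$. Applying $\Gr_{ab}$ yields $e_*\le Ce_*/u$, so $E=0$ for all large $u$.

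Outside $O$ we have $\vartheta=\d\xi$, and the $j^{\text{th}}$ column of the equation $E=0$ is \eqref{peq}. Since $u(\Lambda-\lambda_j)p=(\Lambda-\lambda_j)Q\mathbf e_j$, every term of \eqref{peq} has the form $f^0+\Lap f^1$. By the uniqueness theorem for Laplace transforms, \eqref{peq} holds for the two components separately.
\end{proof}

We take $\sigma>\sigma'$ so large that $\sum_ap_a$ is invertible in $\mathscr A_\sigma$, and put $S=\sum_a\lambda_ap_a/\sum_ap_a$. Two lemmas are needed for Theorem \ref{thm2}.

\begin{lemma}\label{identify}
In the setting of Proposition \ref{gaugeprop}, let $D$ be a disc disjoint from $O$ on which $M$ is as in Proposition \ref{local}. Suppose that $\omega^1_{\ell j}=0$ on $J_T\times D$ for all $\ell\ne j$. Then Proposition \ref{local}\textup{(ii)} applies, with constants independent of the centre of $D$, and $H_j=S^1$ on $J_T\times D$.
\end{lemma}

\begin{proof}
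The values of $(fg)^1$ on $J_T\times D$ depend only on $f^0$, $g^0$ and the values of $f^1$, $g^1$ on $J_T\times D$. We may therefore restrict all identities to this set. Then \eqref{peq} shows that $p^1$ is analytic in $\xi$ and that $p$ satisfies \eqref{riccati}. With $\xi_0$ the centre of $D$, put
\[
y=p\exp\int_{\xi_0}^\xi(Mp)_j\,\d\zeta=y^0+\Lap\phi .
\]
The exponential is taken in the Banach algebra defined like $\mathscr A_\sigma$, but with the supremum norm over $D$ in place of $|\cdot|_2$. Hence $|\phi|\le c_2\e^{\sigma t}$, with $c_2$ independent of $\xi_0$. For $\ell\ne j$, the entry $y_\ell$ is $u^{-1}$ times an element of this algebra, so $\phi_\ell$ is continuously differentiable in $t$. By \eqref{riccati}, $\phi$ satisfies \eqref{borelsys} on $J_T\times D$, and clearly $\phi_j(t,\xi_0)=0$. Finally, $S=\sum_a\lambda_ay_a/\sum_ay_a$, so $S^1$ is given by the series \eqref{Hseries}.
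\end{proof}

\begin{lemma}\label{translate}
Let $\beta>0$, and suppose that all leaves of some $j$-tree in $\Delta$ rooted at $\xi$ satisfy $\delta\le\beta$. If the segment from $\xi$ to $\xi+z$ lies in $\Delta$, then there is a $j$-tree in $\Delta$ rooted at $\xi+z$, of no greater mass, whose leaves satisfy $\delta\le\beta+|z|$.
\end{lemma}

\begin{proof}
By subdividing the segment, we may assume that $|z|<\beta$. If $\delta(\xi)\le\beta$, take the tree consisting of the single point $\xi+z$. Otherwise, cut each branch of the given tree at its first point with $\delta=\beta$. The resulting tree lies in $\{\delta\ge\beta\}$, so it can be translated by $z$ within $\Delta$. The translation changes $\delta$ by at most $|z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $\varepsilon>0$ with $r<\bn(d-2\varepsilon)$. Mollifying the indicator function of $\{\delta\ge3\varepsilon/4\}$ at scale $\varepsilon/4$, we obtain a function $\chi$ with bounded derivatives that vanishes where $\delta\le\varepsilon/2$ and equals $1$ where $\delta\ge\varepsilon$. By \eqref{Mbound} and Cauchy's inequality, Proposition \ref{gaugeprop} applies with $O=\{\delta\le\varepsilon\}$.

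Let $\xi_0\in\Gamma_j^*(d,T)$. The tree of mass zero shows that $\delta(\xi_0)\ge d$, so $D=D(\xi_0,d-\varepsilon)$ is disjoint from $O$. Suppose that $\omega^1_{\ell j}(t,\xi)\ne0$ at a point of $J_T\times D$. Then Proposition \ref{gaugeprop}(ii) and Lemma \ref{translate} give a $j$-tree rooted at $\xi_0$, of mass at most $T$, whose leaves satisfy $\delta\le\varepsilon+|\xi-\xi_0|<d$. This is impossible, so Lemma \ref{identify} applies.

The set $\mathcal B_T$ belonging to $D$ contains $U_T(r)\times D(\xi_0,\varepsilon)$, which gives the continuation and the bound. If $T=\infty$, then $y=y^0+\Lap\phi$ solves \eqref{system} for large $\Re u$. The corresponding solution $W$ of \eqref{ode} satisfies $W'=u(\lambda_j+\Lap H_j)W$, and the last assertion follows.
\end{proof}

\section{Constructing singularities of the Borel transforms}\label{converse}

In this section we prove Theorem \ref{thm3} and complete the proof of Theorem \ref{thm1}. All equations have the form \eqref{simple}, and we write $H_j(t,\xi;q)$ to show the dependence on $q=(q_k)$. We first find a singularity in one multilinear term of the expansion of $H_j$ in $q$. Terms of this kind are closely related to the weighted convolutions of \'Ecalle \cite{Ecalle1994}.

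\begin{proposition}\label{multilinear}
Suppose that statement \textup{(a)} of Theorem \ref{thm3} fails. Then there are a number $T_0\in(0,T)$ and rational tuples $q^{(1)},\ldots,q^{(m)}$ as in \textup{(c)} such that
\[
\widetilde H(t,\xi)=\bigg[\frac{\partial^m}{\partial\alpha_1\cdots\partial\alpha_m}H_j\Big(t,\xi;\sum_{i=1}^m\alpha_iq^{(i)}\Big)\bigg]_{\alpha=0}
\]
does not continue along $J_{T_0}$ at $\xi_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a tree in general position.} Call $\lambda_a-\lambda_b$ the \emph{charge} of a leaf of type $(a,b)$. If an $(a,b)$-tree rooted at $\xi$ has leaves $z_i$ with charges $\kappa_i$, then induction on the number of leaves gives
\begin{equation}\label{mass}
\sum_i\kappa_i=\lambda_a-\lambda_b,\qquad\sum_i\kappa_i(z_i-\xi)=\text{the mass of the tree}.
\end{equation}

By assumption, there is an $(\ell,j)$-tree $\mathcal T$ rooted at $\xi_0$, of mass $T_0\le T$, whose leaves $\zeta_1,\ldots,\zeta_m$ lie in the open set $\CC\setminus K$. Let $(a_i,b_i)$ and $\kappa_i$ be their types and charges. Since $\xi_0\in K$, we have $T_0>0$. After a small change of the $2m-1$ edge parameters, we may assume that they are all positive and that $T_0<T$.

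The vector $(\zeta_i-\xi_0)\in\CC^m$ depends linearly on these parameters, and this linear map on $\RR^{2m-1}$ is injective. Indeed, three points of a circle are not collinear, so $v_{ac}$ and $v_{cb}$ are never parallel. Each branching point is therefore determined by the far ends of its two outgoing edges, and the leaves determine all the parameters. By \eqref{mass} and a comparison of dimensions, the image of the map is the real hyperplane $\{z\in\CC^m:\Im\sum\kappa_iz_i=0\}$.

Let $\kappa'$ range over the finitely many non-zero vectors whose $m$ entries are charges or zero. After a further small change of the parameters, $\Im\sum\kappa'_i(\zeta_i-\xi_0)\ne0$ unless $\kappa'\in\RR\kappa$. Now choose auxiliary points $\zeta_1',\ldots,\zeta_m'\in\CC\setminus K$. By avoiding finitely many real affine hyperplanes in $\CC^m$, we can arrange that, for every $\kappa'$ and all choices $z_i\in\{\zeta_i,\zeta_i'\}$,
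\begin{equation}\label{generic}
\Im\sum_i\kappa_i'(z_i-\xi_0)=0\quad\Longrightarrow\quad\kappa'\in\RR\kappa\ \text{ and }\ z_i=\zeta_i\ne\zeta_i'\text{ for all }i .
\end{equation}

\emph{Step 2: the potentials.} Define $q^{(i)}$ by
\[
\sum_{k=0}^{n-2}q^{(i)}_k(\xi)\lambda^k=\Pi_i(\lambda)f_i(\xi),\qquad\Pi_i(\lambda)=\prod_{c\ne a_i,b_i}(\lambda-\lambda_c),\qquad f_i(\xi)=\frac1{\xi-\zeta_i}-\frac1{\xi-\zeta_i'} .
\]
These tuples are as in (c). Suppose, for a contradiction, that $\widetilde H$ continues along $J_{T_0}$ at $\xi_0$. Choose $\varepsilon_0>0$ so small that the following hold, where $D=D(\xi_0,\varepsilon_0)$:
\begin{itemize}
\item $\widetilde H$ is analytic near $J_{T_0}\times D$;
\item all the $\zeta_i$ and $\zeta_i'$ are at distance more than $2\varepsilon_0$ from $\xi_0$;
\item $4m\varepsilon_0$ is less than $T_0$ and less than the modulus of every non-zero imaginary part in \eqref{generic}.
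\end{itemize}
Fix $\varepsilon>0$ with $2m\varepsilon<|\lambda_\ell-\lambda_j|\varepsilon_0$, so that $\varepsilon<\varepsilon_0$. Let $\varpi$ be a smooth radial function with integral $1$, positive in $D(0,\varepsilon)$ and zero elsewhere. Let $\widetilde f_i$ be the convolution of $f_i$ with $\varpi$ in the $\xi$-plane. Then $\widetilde f_i=f_i$ in $D$, and
\[
\bar\partial\widetilde f_i=\pi\varpi(\xi-\zeta_i)-\pi\varpi(\xi-\zeta_i').
\]

We work over the algebra $\CC[\alpha_1,\ldots,\alpha_m]/(\alpha_1^2,\ldots,\alpha_m^2)$. For $I\subseteq I_0=\{1,\ldots,m\}$, we write $f[I]$ for the coefficient of $\prod_{i\in I}\alpha_i$ in $f$. Apply Proposition \ref{gaugeprop} with
\[
\Delta=\CC,\qquad\chi=1,\qquad M_{ab}=\frac{\lambda_a}n\sum_{i=1}^m\alpha_i\Pi_i(\lambda_b)\widetilde f_i,
\]
and with $O$ the union of the closed discs of radius $\varepsilon$ about the $\zeta_i$ and $\zeta_i'$. In $D$, the Borel transform belonging to this matrix satisfies $H_j[I_0]=\widetilde H$. The iteration in the proof of Proposition \ref{gaugeprop} shows that $Q$, $\omega$ and $h$ vanish at $\alpha=0$.

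\emph{Step 3: only trees with $m$ leaves contribute in $D$.} We now have $k_{ab}=-(P^{-1}\bar\partial M\,P)_{ab}/(2\im s_{ab})$. We compare $\omega$ with the solution $\omega^*$ of the simpler equation
\begin{equation}\label{pure}
\omega^*_{ab}=\Gr_{ab}\Big[\sum_{c\ne a,b}\omega^*_{ac}\omega^*_{cb}+k^*_{ab}\Big],\qquad k^*_{ab}=-\frac{\bar\partial M_{ab}}{2\im s_{ab}},\qquad\omega^*[\emptyset]=0,
\end{equation}
which determines $\omega^*[I]$ by induction on $|I|$. Call a tree \emph{$I$-marked} if its leaves carry distinct marks from $I$, and the leaf marked $i$ lies within $\varepsilon$ of $\zeta_i$ or of $\zeta_i'$. We claim the following.
\begin{enumerate}[(1)]
\item If $\omega_{ab}[I]$ or $\omega^*_{ab}[I]$ is non-zero at $\xi$, then $\xi$ is the root of an $I$-marked $(a,b)$-tree.
\item If $\omega_{ab}[I]\ne\omega^*_{ab}[I]$ at $\xi$, then there is such a tree with fewer than $|I|$ leaves.
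\end{enumerate}
We use induction on $|I|$. In a product, $I$ is split into disjoint subsets, so two marked trees can be joined. As $h[\emptyset]=0$, the term $(h_{ab}\omega_{ab})[I]$ involves only $\omega_{ab}[I']$ with $I'\subsetneq I$. The terms $k_{ab}[I]$ and $k^*_{ab}[I]$ vanish except within $\varepsilon$ of the $\zeta_i$ and $\zeta_i'$ with $i\in I$, so they give trees with one leaf. They coincide when $|I|=1$. The operator $\Gr_{ab}$ lengthens the first edge. These observations give (1). They also give (2), on subtracting \eqref{pure} from \eqref{fix2} and writing
\[
\omega_{ac}\omega_{cb}-\omega^*_{ac}\omega^*_{cb}=(\omega_{ac}-\omega^*_{ac})\omega_{cb}+\omega^*_{ac}(\omega_{cb}-\omega^*_{cb}).
\]

Now consider a marked tree rooted in $D$. Let $\kappa_i'$ be the charge of the leaf marked $i$, or zero if there is none. Let $z_i\in\{\zeta_i,\zeta_i'\}$ be any choice within $\varepsilon$ of that leaf. The mass is real, so \eqref{mass} gives $|\Im\sum\kappa_i'(z_i-\xi_0)|\le4m\varepsilon_0$. By the choice of $\varepsilon_0$ this imaginary part is zero, and \eqref{generic} applies. Hence $\kappa'$ is a non-zero real multiple of $\kappa$, and all $m$ marks are used. Moreover, the leaf marked $i$ is within $\varepsilon$ of $\zeta_i$ but not of $\zeta_i'$. By (1) and (2),
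\begin{equation}\label{top}
\omega=\alpha_1\cdots\alpha_m\,\omega^*[I_0]\qquad\text{in }D .
\end{equation}

\emph{Step 4: there is no cancellation.} Iterating \eqref{pure} and using \eqref{green}, we write $\omega^*_{cj}[I_0]^1(t,\xi)$ as a finite sum over the combinatorial types of $(c,j)$-trees with leaves numbered by $I_0$. Each summand has coefficient $+1$. It is the integral, over all non-negative edge parameters with sum $t$, of
\[
\prod_{i=1}^mk^*_{a_i'b_i'}[\{i\}](w_i),
\]
where $w_i$ is the position of the $i^{\text{th}}$ leaf and $(a_i',b_i')$ is its type. For $m=1$ there is no integration.

Let $\xi\in D$, and suppose that this product is not zero. Then $\Pi_i(\lambda_{b_i'})\ne0$, so $b_i'\in\{a_i,b_i\}$. By Step 3, the chords $[\lambda_{a_i'},\lambda_{b_i'}]$ and $[\lambda_{a_i},\lambda_{b_i}]$ of the unit circle are parallel. They share an endpoint, so they coincide. Thus $\kappa'=\pm\kappa$. The minus sign would make the mass at most $-T_0+4m\varepsilon_0<0$. Therefore $(a_i',b_i')=(a_i,b_i)$ for all $i$, and $c=\ell$ by \eqref{mass}. The product equals
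\[
\kappa_*\prod_{i=1}^m\varpi(w_i-\zeta_i),\qquad\kappa_*=\prod_{i=1}^m\frac{-\pi\lambda_{a_i}\Pi_i(\lambda_{b_i})}{2\im n\,s_{a_ib_i}}\ne0,
\]
and the constant $\kappa_*$ is the same for every tree.

Consequently, in $D$ we have $\omega_{cj}=0$ for $c\ne\ell$, and $\omega_{\ell j}[I_0]^1=\kappa_*\Theta$ with a continuous function $\Theta\ge0$. The tree $\mathcal T$, whose parameters are positive, shows that $\Theta(T_0,\xi_0)>0$. By \eqref{mass},
\begin{equation}\label{tube}
\Theta(t,\xi)=0\quad\text{unless}\quad|t-T_0+(\lambda_\ell-\lambda_j)(\xi-\xi_0)|\le2m\varepsilon .
\end{equation}

\emph{Step 5: the contradiction.} By \eqref{top}, the product of $\omega_{\ell j}$ with any $\alpha_i$ vanishes in $D$. So \eqref{peq} gives $\bar\partial p=\bar\gamma_{\ell j}\omega_{\ell j}\mathbf e_\ell$, and hence $\bar\partial S=(\lambda_\ell-\lambda_j)\bar\gamma_{\ell j}\omega_{\ell j}$. Thus the function $\varphi(\xi)=S[I_0]^1(T_0,\xi)$ satisfies
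\begin{equation}\label{dbar}
\bar\partial\varphi=2\im s_{\ell j}\kappa_*\Theta(T_0,\xi)\qquad\text{in }D .
\end{equation}
By \eqref{tube}, $\varphi$ is analytic in the annulus $2m\varepsilon/|\lambda_\ell-\lambda_j|<|\xi-\xi_0|<\varepsilon_0$.

This annulus contains a disc $D'$ on which $\Im((\lambda_\ell-\lambda_j)(\xi-\xi_0))>2m\varepsilon$. There $\Theta$ vanishes for all $t\ge0$, so Lemma \ref{identify} gives $\varphi=\widetilde H(T_0,\cdot)$ in $D'$. The same equality then holds in the whole annulus. Since $\widetilde H(T_0,\cdot)$ is analytic in $D$, the integral of $\varphi\,\d\xi$ around the annulus is zero. By Green's formula and \eqref{dbar}, the integral of $\Theta(T_0,\cdot)$ over $D$ is zero. This contradicts $\Theta\ge0$ and $\Theta(T_0,\xi_0)>0$.
\end{proof}

To pass from a multilinear term to actual equations, we use a classical argument of Hartogs type.

\begin{lemma}\label{baire}
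Let $\mathscr X$ be a Banach space of tuples $q$ that are analytic in a disc $D(\xi_0,d_0)$, and suppose that its norm dominates the supremum norm on this disc. Let $0<T_0<\infty$. Suppose that $H_j$ continues along $J_{T_0}$ at $\xi_0$ for a non-meagre set of $q\in\mathscr X$. Then there is $\varepsilon>0$ such that, for all $q^{(1)},\ldots,q^{(m)}\in\mathscr X$, the function $H_j(t,\xi;\sum\alpha_iq^{(i)})$ is analytic in $U_{T_0}(\varepsilon)\times D(\xi_0,\varepsilon)\times\CC^m$.
\end{lemma}

\begin{proof}
For integers $N>2/d_0$, let $\mathscr Y_N$ be the set of $q$ for which $H_j$ extends to $U_{T_0}(1/N)\times D(\xi_0,1/N)$ with modulus at most $N$. The coefficients $\mathsf S_{j,k}(\xi)$ are continuous polynomials in $q$, so $\mathscr Y_N$ is closed by Montel's theorem. By assumption, some $\mathscr Y_N$ contains a ball $\|q-q_*\|\le r_0$. Put $\varepsilon=1/N$.

Let $w\mapsto t(w)$ map the unit disc conformally onto $U_{T_0}(\varepsilon)$, with $t(0)=0$. For $\xi\in D(\xi_0,\varepsilon)$, expand
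\[
H_j(t(w),\xi;q)=\sum_{k=0}^\infty g_k(\xi;q)w^k .
\]
Each $g_k$ is a polynomial in $q$, and $|g_k|\le N$ for $\|q-q_*\|\le r_0$. By Proposition \ref{local}(i), $H_j$ is analytic in $D(0,\bn d_0/2)\times D(\xi_0,d_0/2)$ for every $q$, with a bound depending only on a bound for $\|q\|$. Hence $|g_k|\le C(r_2)B^k$ for $\|q-q_*\|\le r_2$, where $B\ge1$ does not depend on $r_2$.

Let $r_0<r_1<r_2$. Hadamard's three circles theorem, applied on complex lines through $q_*$, gives
\[
|g_k(\xi;q)|\le N^{1-\theta}C(r_2)^\theta B^{\theta k}\quad\text{for }\|q-q_*\|\le r_1,\qquad\theta=\frac{\log(r_1/r_0)}{\log(r_2/r_0)} .
\]
For fixed $r_1$ we can make $\theta$ arbitrarily small by taking $r_2$ large. So the series converges on compact subsets of $|w|<1$, uniformly in $\xi$ and uniformly for bounded $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Assume (a), and let $\Delta$ be the component of $K_d$ that contains $\xi_0$. As $\delta\ge d$ on $K\cap\Delta$, we have $\xi_0\in\Gamma_j^*(d,T)$. Theorem \ref{thm2} gives (b). The equations in (c) satisfy Condition \ref{condB} on $K_d$ for small $d$, with $\Psi_k=q_k$. So (b) implies (c).

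Suppose that (a) fails, and take $T_0$ and the $q^{(i)}$ from Proposition \ref{multilinear}. Let $\mathscr X$ be either their linear span, or $\mathscr X_d$ with $d$ so small that it contains them. The conclusion of Lemma \ref{baire} would imply, on differentiating in $\alpha$, that $\widetilde H$ continues along $J_{T_0}$ at $\xi_0$. Hence $H_j$ continues along $J_{T_0}$ at $\xi_0$ only for a meagre set of $q\in\mathscr X$. By Baire's theorem, the first choice of $\mathscr X$ shows that (c) fails. The second choice gives the last assertion.
\end{proof}

\begin{proof}[Proof of the optimality of $\bn$ in Theorem \ref{thm1}]
Let $K=\{x_j\ge0\}$, $\Delta=\{x_j>0\}$ and $\Gamma_j(d)=\{x_j>d\}$. This is an admissible choice because $x_j(v_{\ell j})=\frac12$. Take $\ell$ with $|\lambda_\ell-\lambda_j|=\bn$. Since $b>\bn$, there are $\xi_0\in\Gamma_j(d)$ and $\zeta\notin K$ such that $t_*=(\lambda_\ell-\lambda_j)(\zeta-\xi_0)$ satisfies $|t_*|<bd$.

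Make the substitution of Remark (iv) with $\theta=\arg t_*$. The segment from $\xi_0$ to $\zeta$ becomes a $j$-tree with one leaf and mass $|t_*|$. Theorem \ref{thm3} then provides rational potentials as in (c) for which $H_j$ does not continue along $[0,t_*]$ at $\xi_0$. They satisfy Condition \ref{condD} on $\Delta$ with $\rho=1$, $\sigma'=0$ and every $R$. If $F_j$ were analytic in $D(0,bd)\times\Gamma_j(d)$, then so would be
\[
H_j=X_j'+1*\big(\partial_\xi F_j-\partial_\xi F_j*F_j+\partial_\xi F_j*F_j*F_j-\cdots\big),
\]
which is a contradiction.
\end{proof}

\section{Two applications}\label{applications}

In this section we compare the condition on trees with two simpler conditions. The first application shows that the sector $\xi_0+\mathcal C_j$ need not be free of singularities.

\begin{proposition}
Let $K$ be closed and $\CC\setminus K$ convex, and let $T=\infty$. Then the statements of Theorem \ref{thm3} hold if and only if the $n-1$ rays $\xi_0+\RR_+v_{\ell j}$, $\ell\ne j$, lie in $K$.
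\end{proposition}

\begin{proof}
Trees with one leaf show that the condition is necessary. Conversely, suppose that $\xi_0+\RR_+v_{\ell j}\subseteq K$. By the separation theorem, there is a real-linear function $h$ such that $h(v_{\ell j})\ge0$ and $\{h\ge h(\xi_0)\}\subseteq K$. The identity
\[
|\lambda_a-\lambda_b|^2v_{ab}=|\lambda_a-\lambda_c|^2v_{ac}+|\lambda_c-\lambda_b|^2v_{cb}
\]
shows that if $h(v_{ab})\ge0$, then $h(v_{ac})\ge0$ or $h(v_{cb})\ge0$. So every $(\ell,j)$-tree rooted at $\xi_0$ has a branch along which $h$ does not decrease. That branch ends in $K$.
\end{proof}

For example, suppose that Condition \ref{condB} holds in $|\xi|>\varepsilon$ for every $\varepsilon>0$. This is the case for the Airy-type equation of \cite[\S5]{Nemes2025}, and it allows an essential singularity at the origin. Then $\widehat W_j$ is Borel summable at every point off the $n-1$ rays $-\RR_+v_{\ell j}$. The domains $\Gamma_j(d)$ omit the whole sector $-\mathcal C_j$, of opening $\frac{n-2}n\pi$.

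The second application shows that the rays alone do not suffice in general. Let $n=3$, $j=0$ and $\xi_0=0$. Take an edge of type $(1,0)$ followed by edges of types $(1,2)$ and $(2,0)$, all with parameter $1$. This tree has mass $3$, and its leaves are
\[
v_{10}+v_{12}=\e^{-2\pi\im/3},\qquad v_{10}+v_{20}=-1 .
\]
Let $K$ be the complement of the open discs of radius $\frac14$ about these two points. The rays $\RR_+v_{10}$ and $\RR_+v_{20}$ have arguments $\mp\frac{5\pi}6$, and they lie in $K$. Nevertheless, Theorem \ref{thm3} gives rational potentials with all their poles $\xi_m$ in the two discs, for which $H_0$ does not continue along $[0,3]$ at the origin.

None of the points $(\lambda_\ell-\lambda_0)(\xi_m-\xi_0)$, $\ell=1,2$, lies on $\RR_+$. These are the singularities suggested in \cite{Nemes2025} by analogy with the second-order case. Hence that list is incomplete, even on the principal sheet, and new Stokes curves do occur for equations of the form \eqref{ode}.

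\section{Discussion}\label{discussion}

We have shown that $2\sin(\pi/n)$ is the optimal constant in the summability theorem for \eqref{ode}. For every closed set in the plane, we have also determined the points at which Borel summability is guaranteed, and how far the Borel transform is guaranteed to continue along a ray.

Some questions remain open. Theorems \ref{thm1} and \ref{thm2} hold on Riemann domains, but we have proved the converse, Theorem \ref{thm3}, only in the plane. Its proof uses bounded functions with prescribed poles, which need not exist on a general Riemann domain. We have not determined the best exponent $\sigma$ in Theorem \ref{thm2} for decaying potentials. Finally, Theorem \ref{thm3} concerns classes of equations, and a particular equation may be summable on a larger set.

The absence of cancellation comes from the identity \eqref{id2}, which holds because the characteristic roots lie on a circle. It would be interesting to know what replaces the necessary condition of Theorem \ref{thm3} when the roots are not in convex position.

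\end{document}
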